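\documentclass[preprint,11pt]{elsarticle}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ahat}{\widehat A}
\newcommand{\Bhat}{\widehat B}
\newcommand{\hhat}{\widehat h}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{frontmatter}
\title{Log-concavity for polynomials with zeros on a circle or a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real polynomial $a_0+a_1t+\cdots+a_dt^d$ with $a_0>0$,
whose zeros lie on the left half of the unit circle, has log-concave
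coefficients if and only if $a_1^2\ge a_0a_2$.
When the zeros lie on a vertical line in the left half-plane,
the last inequality is decisive instead.
For an arbitrary Hurwitz stable polynomial, we show that rotating a pair
of zeros towards the negative axis preserves log-concavity.
The proofs combine an integral formula with lower bounds of Bonferroni type
and need no machine computation.
As applications, we show that $F(1+t)$ is log-concave whenever $F$ has
nonnegative coefficients and all its zeros on the unit circle,
and we extend the log-concavity of the alternating Eulerian polynomials
to type $B$, with exactly two exceptions, and to all simplicial and
cubical polytopes of dimension at least $20$.
\end{abstract}
\begin{keyword}
log-concavity \sep Hurwitz stable polynomial \sep zeros on the unit circle
\sep alternating Eulerian polynomial
\MSC[2020] 05A20\sep 26C10\sep 30C15
\end{keyword}
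\end{frontmatter}

\section{Introduction}
Let $f(t)=\sum_{k=0}^da_kt^k$ be a real polynomial, and put $a_k=0$ for
$k<0$ and $k>d$. Write
\[
\Delta_k(f)=a_k^2-a_{k-1}a_{k+1}.
\]
We call $f$ \emph{log-concave} if $a_k\ge0$ and $\Delta_k(f)\ge0$ for all $k$.
We call $f$ \emph{stable} if $f(0)>0$ and all its zeros lie in the closed
left half-plane. Up to a positive constant, the stable polynomials are the
products
\begin{equation}\label{eq:product}
f(t)=\prod_{i=1}^m(1+c_it+r_it^2),\qquad c_i,r_i\ge0.
\end{equation}
Such a product is either even or has only positive coefficients.
A stable log-concave polynomial therefore has positive, unimodal coefficients.

The factor $1+ct+rt^2$ is log-concave exactly when $c^2\ge r$.
A product can be log-concave although some of its factors are not,
as in
\[
(1+t+t^2)^2(1+t^2)=1+2t+4t^2+4t^3+4t^4+2t^5+t^6.
\]
This paper is concerned with deciding when that happens.

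Log-concavity is classically deduced from the zeros by the sector criterion:
it suffices that all zeros satisfy $|\arg(-z)|\le\pi/3$,
so that each factor is log-concave~\cite{Brenti1989,Stanley1989}.
For zeros in a wider sector, Monov~\cite{Monov2005} obtained Newton-type
inequalities whose constant depends on the angle.
Ellard and \v Smigoc~\cite{EllardSmigoc2020} proved that every stable
polynomial satisfies $a_ka_{k-1}\ge a_{k+1}a_{k-2}$, and that
$\Delta_k\ge0$ for even $k$ if the real zeros have even multiplicity.
They also noted that no such inequality holds for odd $k$ on this whole class.
Exact answers are known for special families, such as the polynomials
$(1+t)^m(1+t^k)$ treated by Handelman~\cite{Handelman2011}.

The alternating Eulerian polynomials of Chebikin~\cite{Chebikin2008} are
a natural family beyond the reach of the sector criterion.
Their zeros lie on the left half of the unit circle~\cite{MaYeh2016}
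and come arbitrarily close to $\pm i$.
Lin, Ma, Wang and Wang~\cite{LinMaWangWang2022} conjectured that they are
log-concave, and Wang and Zheng~\cite{WangZheng2026} recently proved this.
The proof in~\cite{WangZheng2026} rests on a sufficient condition,
established by computer: eight factors $1+ct+t^2$ with $c\in[3/2,2]$
compensate for any $73$ further factors $1+xt+t^2$ with $x\ge0$.
It is observed there that $74$ is too many because $\Delta_1$ can become negative.
We show that $\Delta_1$ is always the only obstruction.

The following two classical results will be needed.

\begin{lemma}[\cite{Brenti1989,Stanley1989}]\label{lem:convolution}
A product of log-concave polynomials with positive coefficients is log-concave.
\end{lemma}

\begin{lemma}[Newton's inequalities {\cite[\S2.22]{HLP}}]\label{lem:newton}
Let $e_j$ be the $j$th elementary symmetric function of $m$ positive numbers.
Then $(j+1)e_{j+1}/((m-j)e_j)$ is nonincreasing for $0\le j\le m-1$.
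\end{lemma}

Our first two theorems give necessary and sufficient conditions,
each consisting of one inequality.

\begin{theorem}\label{thm:circle}
Let $f(t)=\sum_{k=0}^da_kt^k$ be a real polynomial of degree $d\ge2$ with $a_0>0$,
all of whose zeros lie on the arc $\{z:|z|=1,\ \re z\le0\}$.
Then $f$ is log-concave if and only if $a_1^2\ge a_0a_2$.
\end{theorem}

\begin{theorem}\label{thm:line}
Let $f(t)=\sum_{k=0}^da_kt^k$ be a real polynomial of degree $d\ge2$ with $a_d>0$
and with zeros $-\xi+iy_1,\ldots,-\xi+iy_d$, where $\xi>0$ and the $y_j$ are real.
Then $f$ is log-concave if and only if $a_{d-1}^2\ge a_da_{d-2}$,
that is, if and only if
\[
y_1^2+\cdots+y_d^2\le d(d+1)\xi^2.
\]
\end{theorem}

Theorem~\ref{thm:circle} becomes false if the arc is lengthened,
or if negative zeros near $-1$ are allowed; see Remark~\ref{rem:sharp}.
The closest analogue we know is a theorem of Hansen~\cite{Hansen1988}:
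a power series with positive constant term, whose logarithmic derivative has
nonnegative log-concave coefficients without internal zeros,
is log-concave if and only if $\Delta_1\ge0$.
Such series are infinitely divisible, so that theorem does not apply to polynomials.

The third theorem holds for all stable polynomials.
It says that each inequality $\Delta_k\ge0$ survives when a conjugate pair
of zeros is rotated towards the negative axis.

\begin{theorem}\label{thm:rotation}
Let $q$ be stable, let $r>0$ and $0\le c\le c'\le2\sqrt r$, and let $k\in\mathbb Z$.
If $\Delta_k\bigl(q(t)(1+ct+rt^2)\bigr)\ge0$, then
$\Delta_k\bigl(q(t)(1+c't+rt^2)\bigr)\ge0$.
\end{theorem}

Section~2 expands $\Delta_k(f)$ in the parameters $c_i$ and locates the
negative terms of the expansion.
Section~3 proves Theorem~\ref{thm:rotation} and a lemma for odd degrees.
Theorems~\ref{thm:circle} and~\ref{thm:line} are proved in Sections~4 and~5.
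Section~6 contains the applications, which concern shifts of polynomials
with zeros on the unit circle, zeros in a half-plane, powers,
alternating descents, and flag $h$-vectors of polytopes.

\section{Expansion of the log-concavity differences}\label{sec:expansion}

For $q(t)=\sum_kb_kt^k$, put $\Gamma_k(q)=b_kb_{k-1}-b_{k+1}b_{k-2}$.
Direct multiplication gives
\begin{align}
\Delta_k\bigl(q(t)(1+xt)\bigr)
&=\Delta_k(q)+x\Gamma_k(q)+x^2\Delta_{k-1}(q),\label{eq:linear}\\
\Delta_k\bigl(q(t)(1+ct+rt^2)\bigr)
&=\Delta_k\bigl(q(t)(1+rt^2)\bigr)
+c\bigl(\Gamma_k(q)+r\Gamma_{k-1}(q)\bigr)+c^2\Delta_{k-1}(q).\label{eq:quadratic}
\end{align}
The case $r=1$ of~\eqref{eq:quadratic} underlies the endpoint reduction
in~\cite{WangZheng2026}.

Let $f$ be as in~\eqref{eq:product} and let $[m]=\{1,\ldots,m\}$.
For $R\subseteq[m]$, let $e_l(R)$ be the $l$th elementary symmetric function of
$(r_i)_{i\in R}$, with $e_l(R)=0$ for $l<0$, and set
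\[
K_l(R)=e_l(R)e_{l+1}(R),\qquad
N_l(R)=e_l(R)^2-e_{l-1}(R)e_{l+1}(R).
\]
Since $\Delta_k(f)$ has degree at most two in each $c_i$, we may write
\begin{equation}\label{eq:expansion}
\Delta_k(f)=\sum_{I,J}\delta_k(I,J)\prod_{i\in I}c_i^2\prod_{j\in J}c_j,
\end{equation}
where $I,J$ range over disjoint subsets of $[m]$ and $\delta_k(I,J)$
is a polynomial in $r_1,\ldots,r_m$.

\begin{proposition}\label{prop:expansion}
Let $R=[m]\setminus(I\cup J)$ and $n=k-|I|$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $J=\emptyset$, then $\delta_k(I,J)$ equals $e_l(R)^2$ for $n=2l$,
and $-K_l(R)$ for $n=2l+1$.
\item If $J=\{i,j\}$, then $\delta_k(I,J)$ equals $N_l(R)+r_ir_jN_{l-1}(R)$
for $n=2l+1$, and $(r_i+r_j)N_l(R)$ for $n=2l+2$.
\item If $J\ne\emptyset$, then $\delta_k(I,J)$ has nonnegative coefficients,
and it vanishes if $|J|$ is odd.
The polynomials $N_l(R)$ also have nonnegative coefficients.
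\item As a polynomial in the $c_i$ and $r_i$, $\Gamma_k(f)$ has nonnegative
coefficients. Its part of degree one in the $c_i$ is
$\sum_ic_iN_l([m]\setminus\{i\})$ for $k=2l+1$, and
$\sum_ic_ir_iN_l([m]\setminus\{i\})$ for $k=2l+2$.
\end{enumerate}
\end{proposition}

In particular, $\Gamma_k(q)\ge0$ for every stable $q$, as proved
in~\cite{EllardSmigoc2020}.
The integral used below is closely related to the symmetric function identity in
Br\"and\'en's study~\cite{Branden2011} of the map $(a_k)\mapsto(\Delta_k)$.

\begin{proof}
\noindent\textbf{Step 1. An integral formula.}
For a function $g$ on $[0,\pi]$, write
$\langle g\rangle=\frac2\pi\int_0^\pi g(\varphi)\sin^2\varphi\,d\varphi$.
For an integer $j$, the average $\langle\cos j\varphi\rangle$ is $1$ if $j=0$,
is $-1/2$ if $j=\pm2$, and is $0$ otherwise.
Put $t=\sqrt u\,e^{i\varphi}$ and $s=2\cos\varphi$, where $u>0$.
For every real polynomial $q$ we then have
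\begin{equation}\label{eq:integral}
\bigl\langle|q(t)|^2\bigr\rangle=\sum_k\Delta_k(q)u^k,
\qquad
\bigl\langle\sqrt u\,s\,|q(t)|^2\bigr\rangle=\sum_k\Gamma_k(q)u^k.
\end{equation}
The second formula follows by applying the first to $q(t)(1+xt)$
and comparing coefficients of $x$ with~\eqref{eq:linear}.
Moreover,
\begin{equation}\label{eq:modulus}
|1+c_it+r_it^2|^2=X_i+c_i(1+r_iu)\sqrt u\,s+c_i^2u,
\qquad X_i=1+r_i^2u^2+2r_iu\cos2\varphi.
\end{equation}
With $X_R=\prod_{i\in R}X_i$, it follows that
\begin{equation}\label{eq:delta-gf}
\sum_k\delta_k(I,J)u^k
=u^{|I|+|J|/2}\prod_{j\in J}(1+r_ju)\,\bigl\langle s^{|J|}X_R\bigr\rangle.
\end{equation}

\medskip
\noindent\textbf{Step 2. Evaluating the averages.}
Let $g_R(x)=\prod_{i\in R}(1+r_ix)$, so that $X_R=|g_R(t^2)|^2$.
Formula~\eqref{eq:integral} for $q(t)=g_R(t^2)$ gives
\[
\langle X_R\rangle=\sum_l\bigl(e_l(R)^2u^{2l}-K_l(R)u^{2l+1}\bigr).
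\]
Since $s^2\sin^2\varphi=\sin^22\varphi$, the substitution $\psi=2\varphi$ and
formula~\eqref{eq:integral} for $q=g_R$ give
\[
\langle s^2X_R\rangle=\sum_lN_l(R)u^{2l}.
\]
Together with~\eqref{eq:delta-gf}, these prove (a) and (b).

\medskip
\noindent\textbf{Step 3. Positivity.}
If $b$ is odd, then $\langle s^bX_R\rangle=0$ by the symmetry
$\varphi\mapsto\pi-\varphi$.
If $b\ge2$ is even and $x=\cos2\varphi$, then
\[
s^b\sin^2\varphi=2^{b/2-1}(1+x)^{b/2-1}(1-x^2).
\]
The polynomial $(1+x)^{b/2-1}X_R$ has nonnegative coefficients in $x$, $u$ and the $r_i$.
The integral $\int_0^\pi x^j(1-x^2)\,d\varphi$ is zero for odd $j$ and positive
for even $j$.
Hence $\langle s^bX_R\rangle$ has nonnegative coefficients in $u$ and the $r_i$
for every $b\ge1$. This proves (c).

Finally, expand $\sqrt u\,s\,|f(t)|^2$ by~\eqref{eq:modulus}.
Every term contains a positive power of $s$, which gives the first assertion of (d).
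The coefficient of $c_i$ contributes
$u(1+r_iu)\langle s^2X_{[m]\setminus\{i\}}\rangle$, which gives the second.
\end{proof}

The negative coefficients in (a) are tied to the positive ones in (b)
by the next identity.

\begin{lemma}\label{lem:sum}
For every $R\subseteq[m]$ and every $l$, we have
$\sum_{j\in R}r_jN_l(R\setminus\{j\})=K_l(R)$.
\end{lemma}

\begin{proof}
Write $R_j=R\setminus\{j\}$.
From $r_je_{i-1}(R_j)=e_i(R)-e_i(R_j)$ we obtain
\[
r_jN_l(R_j)=e_l(R_j)e_{l+1}(R)-e_{l+1}(R_j)e_l(R).
\]
Now sum over $j$ and use $\sum_je_i(R_j)=(|R|-i)e_i(R)$.
\end{proof}

\section{Log-concavity under rotation of zeros}\label{sec:rotation}

As in~\cite[Section~3]{WangZheng2026}, we distinguish two cases according to the
sign of the leading coefficient in~\eqref{eq:quadratic}.
The new point is that, when this sign is negative, the desired inequality holds
without any hypothesis on $c$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rotation}}]
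Write $q(t)=\sum_jb_jt^j$ and $q(t)(1+c't+rt^2)=\sum_ja_jt^j$.
By Proposition~\ref{prop:expansion}(d), both $\Gamma_k(q)$ and $\Gamma_{k-1}(q)$
are nonnegative.

\medskip
\noindent\textbf{Case 1. $\Delta_{k-1}(q)\ge0$.}
The right side of~\eqref{eq:quadratic} is nondecreasing for $c\ge0$,
and the conclusion follows.

\medskip
\noindent\textbf{Case 2. $\Delta_{k-1}(q)<0$.}
Put $G=\sqrt{b_kb_{k-2}}$ and $S=b_k+rb_{k-2}$.
Then $G>b_{k-1}\ge0$ and $S\ge2\sqrt r\,G\ge c'G$.
The inequalities $\Gamma_k(q)\ge0$ and $\Gamma_{k-1}(q)\ge0$ say that
$b_{k+1}\le b_kb_{k-1}/b_{k-2}$ and $b_{k-3}\le b_{k-1}b_{k-2}/b_k$.
Therefore
\[
a_{k+1}\le\frac{b_{k-1}S+c'G^2}{b_{k-2}},
\qquad
a_{k-1}\le\frac{b_{k-1}S+c'G^2}{b_k}.
\]
Since $a_k=S+c'b_{k-1}$, we get
\[
a_k-\sqrt{a_{k-1}a_{k+1}}
\ge S+c'b_{k-1}-\frac{b_{k-1}S+c'G^2}{G}
=\frac{(S-c'G)(G-b_{k-1})}{G}\ge0.\qedhere
\]
\end{proof}

Part (a) of the following corollary is due to Ellard and
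\v Smigoc~\cite{EllardSmigoc2020}. Theorem~\ref{thm:rotation} gives it a short proof.

\begin{corollary}\label{cor:parity}
Let $f$ be as in~\eqref{eq:product}, with $r_i>0$ and $0\le c_i\le2\sqrt{r_i}$
for all $i$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k$ is even, then $\Delta_k(f)\ge0$.
\item If $k$ is odd, then $\Delta_k(f)$ is nondecreasing in each $c_i$
on $[0,2\sqrt{r_i}]$.
\end{enumerate}
\end{corollary}

\begin{proof}
For even $k$, the difference $\Delta_k(f)$ is a square when all $c_i$ vanish.
Raising the $c_i$ one at a time and applying Theorem~\ref{thm:rotation} proves (a).
For (b), use~\eqref{eq:quadratic} with $q$ the product of the other $m-1$ factors.
The coefficient of $c$ is nonnegative, and so is $\Delta_{k-1}(q)$, by (a).
\end{proof}

Polynomials of odd degree will be reduced to those of even degree
by the next lemma.

\begin{lemma}\label{lem:odd}
Let $q(t)=\sum_{j=0}^{2m}b_jt^j$ be a product as in Corollary~\ref{cor:parity},
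with $b_1>0$, and let $k$ be odd with $1\le k\le2m-1$.
Suppose that, for some $\nu\ge0$,
\[
\Delta_k(q)\ge\nu\min\{\Delta_1(q),0\},
\qquad
\Gamma_k(q)\ge\nu b_1.
\]
If $\Delta_1\bigl((1+t)q\bigr)\ge0$, then $\Delta_k\bigl((1+t)q\bigr)\ge0$.
\end{lemma}

\begin{proof}
The coefficients $b_0=1,b_1,\ldots,b_{2m}$ are positive.
If $\Delta_k(q)\ge0$, the result follows from~\eqref{eq:linear} and
Corollary~\ref{cor:parity}(a). Assume that $\Delta_k(q)<0$.
The identity $b_{k+1}\Delta_{k-1}(q)+b_{k-1}\Delta_k(q)=b_k\Gamma_k(q)$
turns~\eqref{eq:linear} into
\begin{equation}\label{eq:odd-identity}
b_{k+1}\Delta_k\bigl((1+t)q\bigr)
=(b_k+b_{k+1})\Gamma_k(q)+(b_{k+1}-b_{k-1})\Delta_k(q).
\end{equation}
This is nonnegative if $b_{k+1}\le b_{k-1}$, so assume also that $b_{k+1}>b_{k-1}$.

The hypothesis $\Delta_1((1+t)q)\ge0$ means that $\Delta_1(q)\ge-(1+b_1)$,
or $b_2\le b_1^2+b_1+1$.
The inequalities $\Gamma_j(q)\ge0$ show that $b_{j+1}/b_j$ does not increase
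when $j$ is replaced by $j+2$.
Hence $b_{k+1}/b_k\le b_2/b_1$ and $b_k/b_{k-1}\le b_1$, and so
\[
b_{k+1}\le b_1b_k+(1+b_1)\frac{b_k}{b_1}\le b_1b_k+(1+b_1)b_{k-1}.
\]
The right side of~\eqref{eq:odd-identity} is therefore at least
\[
\nu\bigl(b_1(b_k+b_{k+1})-(1+b_1)(b_{k+1}-b_{k-1})\bigr)\ge0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref*{thm:circle}}\label{sec:circle}

Throughout this section,
\begin{equation}\label{eq:circle-product}
f(t)=\prod_{i=1}^m(1+c_it+t^2),\qquad 0\le c_i\le2.
\end{equation}
The main step is a lower bound for each odd-indexed difference in terms of the first one.
The constant in it is a Narayana number.

\begin{proposition}\label{prop:circle}
Let $k=2l+1$ with $1\le k\le m$, and let $\nu=\frac1m\binom ml\binom m{l+1}$. Then
\[
\Delta_k(f)\ge\nu\min\{\Delta_1(f),0\}.
\]
\end{proposition}

The case $l=0$ is trivial, so we fix $l\ge1$; in particular $m\ge3$. Put
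\begin{gather*}
\sigma=\sum_ic_i,\qquad p=\sum_ic_i^2,\qquad w=\sum_{i<j}c_ic_j,\\
P=\sum_{i<j}c_i^2c_j^2,\qquad
M=\sum_hc_h^2\sum_{\substack{i<j\\ i,j\ne h}}c_ic_j.
\end{gather*}
Then $\Delta_1(f)=p+w-m$. We also put
\[
\alpha=\binom{m-1}l^2,\qquad
\eta=\frac{l(m-1-l)}{(m-1)^2},\qquad
H=(l+1)(m-l)=m+\eta(m-1)^2.
\]
Thus $0<\eta\le1/4$, $H\le(m+1)^2/4$ and $\nu=\alpha m/H$.

The first lemma shows that the expansion~\eqref{eq:expansion} can be truncated,
in the manner of the Bonferroni inequalities.

\begin{lemma}\label{lem:truncation}
For every $\tau\in[0,1]$, we have $\Delta_k(f)-\nu\Delta_1(f)\ge\alpha\Phi(\tau)$, where
\begin{equation}\label{eq:Phi}
\Phi(\tau)=\tau p-\frac{mp+2\eta(m-1)w}{H}
-\eta\left(\tau^2P-\frac{2\tau M}{m-2}\right).
\end{equation}
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1. The coefficients of low degree.}
Here all $r_i$ equal $1$. For $|R|=n$ we have $e_l(R)=\binom nl$, and
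Lemma~\ref{lem:sum} gives $N_l(R)=\frac1{n+1}\binom{n+1}l\binom{n+1}{l+1}$.
By Proposition~\ref{prop:expansion}, the following monomials have the indicated
coefficients in $\Delta_k(f)$:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|l}
1&-\binom ml\binom m{l+1}=-m\nu\\
c_h^2&\binom{m-1}l^2=\alpha\\
c_ic_j&\frac1{m-1}\binom{m-1}l\left(\binom{m-1}{l+1}+\binom{m-1}{l-1}\right)
=\nu-\frac{2\alpha\eta(m-1)}{H}=:\beta\\
c_h^2c_i^2&-\binom{m-2}{l-1}\binom{m-2}l=-\alpha\eta\\
c_h^2c_ic_j&\frac2{m-2}\binom{m-2}{l-1}\binom{m-2}l=\frac{2\alpha\eta}{m-2}=:\gamma.
\end{array}
\]

\medskip
\noindent\textbf{Step 2. Grouping by the last variable.}
For a vector $c\in[0,2]^n$, write $D_j(c)=\Delta_j\bigl(\prod_{i=1}^n(1+c_it+t^2)\bigr)$,
and let $c^{(h)}=(c_1,\ldots,c_{h-1},0,\ldots,0)\in[0,2]^{n-1}$.
Sort the nonconstant terms of $D_j(c)$ by the variable of largest index that they contain.
By~\eqref{eq:quadratic}, the terms in which this variable is $c_h$ and appears
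squared add up to $c_h^2D_{j-1}(c^{(h)})$. Thus
\begin{equation}\label{eq:telescope}
D_j(c)=D_j(0)+\Lambda_j(c)+\sum_{h=1}^nc_h^2D_{j-1}(c^{(h)}),
\end{equation}
where $\Lambda_j(c)$ collects the terms whose last variable appears to the first power.
All terms of $\Lambda_j(c)$ are nonnegative by Proposition~\ref{prop:expansion}(c).

Now let $n=m$. We have two lower bounds for $D_{k-1}(c^{(h)})$.
The first is $0$, by Corollary~\ref{cor:parity}(a). The second is
\begin{equation}\label{eq:second-bound}
D_{k-1}(c^{(h)})\ge\alpha+\gamma\sum_{i<j<h}c_ic_j-\alpha\eta\sum_{i<h}c_i^2.
\end{equation}
To see this, apply~\eqref{eq:telescope} to $D_{k-1}(c^{(h)})$.
The constant term is $\alpha$, and $\Lambda_{k-1}$ contains the terms $\gamma c_ic_j$.
By Corollary~\ref{cor:parity}(b), we have $D_{k-2}\ge D_{k-2}(0)=-\alpha\eta$
on $[0,2]^{m-2}$.

\medskip
\noindent\textbf{Step 3. Truncating and averaging.}
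Let $I=\{1,\ldots,a\}$ with $0\le a\le m$.
In~\eqref{eq:telescope} for $D_k(c)$, use~\eqref{eq:second-bound} when $h\in I$,
and the bound $0$ when $h\notin I$.
From $\Lambda_k(c)$, keep all terms $\beta c_ic_j$, together with the terms
$\gamma c_h^2c_ic_j$ for which $h\in I$ and $h<\max\{i,j\}$. This gives
\[
\Delta_k(f)\ge-m\nu+\beta w+\alpha\sum_{h\in I}c_h^2
-\alpha\eta\sum_{\substack{i<h\\ i,h\in I}}c_i^2c_h^2
+\gamma\sum_{h\in I}c_h^2\sum_{\substack{i<j\\ i,j\ne h}}c_ic_j.
\]
Since $\Delta_k(f)$ is symmetric in the $c_i$, this holds for every $I\subseteq[m]$.
Average over a random set $I$ containing each index independently with probability $\tau$.
We obtain
\[
\Delta_k(f)\ge-m\nu+\beta w+\alpha\tau p-\alpha\eta\tau^2P+\gamma\tau M.
\]
Subtracting $\nu\Delta_1(f)=\nu(p+w-m)$ proves the lemma.
\end{proof}

When the $c_i$ are not all zero, put $\kappa=\sigma^2/p$.
Then $1\le\kappa\le m$ and $w=p(\kappa-1)/2$.
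We write $x_+=\max\{x,0\}$ and $p_j=\sum_ic_i^j$.

\begin{lemma}\label{lem:moments}
We have
\[
p\le4\kappa,\qquad
P\le\frac{p^2(\kappa-1)}{2\kappa},\qquad
M\ge(\kappa-2)_+P.
\]
\end{lemma}

\begin{proof}
Since $c_i\le2$, we have $p\le2\sigma$, and hence $p^2\le4\kappa p$.
H\"older's inequality gives $p^3\le\sigma^2p_4$, that is, $p_4\ge p^2/\kappa$.
As $P=(p^2-p_4)/2$, the second bound follows.
Finally, $M\ge0$ and $M=pw-\sigma p_3+p_4$, from which
\[
M-(\kappa-2)P=\frac{p^2}2-\sigma p_3+\frac{\sigma^2p_4}{2p}
=\frac1{2p}\sum_ic_i^2(p-\sigma c_i)^2\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
If all $c_i$ vanish, then equality holds.
If $\Delta_1(f)>0$, multiply all $c_i$ by the number in $(0,1)$ that makes
$\Delta_1$ vanish. By Corollary~\ref{cor:parity}(b), this does not increase $\Delta_k$.
We may therefore assume that $p>0$ and $\Delta_1(f)\le0$, so that
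\begin{equation}\label{eq:constraint}
p(\kappa+1)=2(p+w)\le2m.
\end{equation}
By Lemma~\ref{lem:truncation}, it is enough to find $\tau\in[0,1]$ with $\Phi(\tau)\ge0$.

In the first three cases below we take $\tau=1$. From~\eqref{eq:Phi},
\begin{equation}\label{eq:Phi1}
\frac{\Phi(1)}{\eta}=\frac{(m-1)(m-\kappa)p}{H}-P+\frac{2M}{m-2}.
\end{equation}
Lemma~\ref{lem:moments} and the identity
$m(m-\kappa)-(m-1)(m+2-2\kappa)=(m-2)(\kappa-1)$ give
\[
P-\frac{2M}{m-2}
\le\frac{m+2-2\kappa}{m-2}\,P
\le\frac{m(m-\kappa)}{(m-1)(m-2)}\cdot\frac{p^2(\kappa-1)}{2\kappa}.
\]
Hence $\Phi(1)\ge0$ whenever
\begin{equation}\label{eq:sufficient}
\frac{pH}{(m-1)^2}\cdot\frac{\kappa-1}{2\kappa}\le\frac{m-2}m.
\end{equation}

\medskip
\noindent\textbf{Case 1. $m=3$.}
Here $H=4$, and the right side of~\eqref{eq:Phi1} is $p-w-P+2M$.
Schur's inequality $\sum c_1^2(c_1-c_2)(c_1-c_3)\ge0$, summed cyclically, gives
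$p_4+M\ge\sum_{i\ne j}c_i^3c_j\ge2P$.
Since $p\ge w$, $p+w\le3$ and $w^2=P+2M$, we obtain
\[
3(p-w)\ge p^2-w^2=p_4+P-2M\ge3(P-M).
\]
Thus $\Phi(1)\ge0$.

\medskip
\noindent\textbf{Case 2. $m\in\{4,5\}$.}
The quadratic $9\kappa^2-41\kappa+50$ has no real zeros, so
$(\kappa-1)/(\kappa(\kappa+1))\le9/50$.
By~\eqref{eq:constraint} and $H\le(m+1)^2/4$, the left side
of~\eqref{eq:sufficient} is at most
\[
\frac9{50}\cdot\frac{m(m+1)^2}{4(m-1)^2}.
\]
This equals $1/2$ for $m=4$ and $81/160<3/5$ for $m=5$.
Hence~\eqref{eq:sufficient} holds.

\medskip
\noindent\textbf{Case 3. $m\ge6$ and $\eta p\le1$.}
Using~\eqref{eq:constraint} and $m^2/(m-1)^2<3/2$, we get
\[
\frac{pH}{(m-1)^2}=\eta p+\frac{pm}{(m-1)^2}\le1+\frac3{\kappa+1}.
\]
The left side of~\eqref{eq:sufficient} is then at most
$(\kappa+4)(\kappa-1)/(2\kappa(\kappa+1))$.
This is less than $2/3$, because $\kappa^2-5\kappa+12>0$.
Since $(m-2)/m\ge2/3$, inequality~\eqref{eq:sufficient} holds again.

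\medskip
\noindent\textbf{Case 4. $m\ge6$ and $\eta p>1$.}
Put $v=1/\eta\ge4$ and take $\tau=v/p<1$.
Since $vm+(m-1)^2\ge(m+1)^2>m(m+2)$, we have
\[
\frac{mp+2\eta(m-1)w}{H}
=\frac{p\bigl(vm+(m-1)(\kappa-1)\bigr)}{vm+(m-1)^2}
\le\frac{p(v+\kappa-1)}{m+2}.
\]
The bound $M\ge(\kappa-2)_+P$ now gives
\[
\Phi(\tau)\ge v-\frac{p(v+\kappa-1)}{m+2}
-\frac P{p^2}\left(v-\frac{2p(\kappa-2)_+}{m+2}\right).
\]
The last bracket is positive by~\eqref{eq:constraint}, so we may replace
$P/p^2$ by its upper bound $(\kappa-1)/(2\kappa)$.
In the resulting expression, the coefficient of $v$ is
\[
\frac{\kappa+1}{2\kappa}-\frac p{m+2}\ge\frac{\kappa+1}{2\kappa}-\frac2{\kappa+1}\ge0.
\]
We may therefore replace $v$ by $4$. Using~\eqref{eq:constraint} once more, we find
\begin{align*}
\kappa(m+2)\Phi(\tau)
&\ge2(\kappa+1)(m+2)-p\kappa(\kappa+3)+p(\kappa-1)(\kappa-2)_+\\
&\ge4(\kappa+1)-p(\kappa-1)\bigl(1-(\kappa-2)_+\bigr).
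\end{align*}
For every $\kappa\ge1$ we have $(\kappa-1)(1-(\kappa-2)_+)\le1$.
As $p\le4\kappa$ by Lemma~\ref{lem:moments}, it follows that $\Phi(\tau)>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:circle}}]
Necessity is clear. Suppose that $a_1^2\ge a_0a_2$, and let $m=\lfloor d/2\rfloor$.
After division by $a_0$, the polynomial is $f$ or $(1+t)f$,
with $f$ as in~\eqref{eq:circle-product}.
It is palindromic, so only the indices $2\le k\le m$ need to be considered.

\medskip
\noindent\textbf{Case 1. $d=2m$.}
Corollary~\ref{cor:parity}(a) covers even $k$, and
Proposition~\ref{prop:circle} covers odd $k$.

\medskip
\noindent\textbf{Case 2. $d=2m+1$.}
If $k=2l\le m$, then
\[
\Delta_k\bigl((1+t)(1+t^2)^m\bigr)=\binom ml\left(\binom ml-\binom m{l-1}\right)\ge0,
\]
and $m$ applications of Theorem~\ref{thm:rotation} give $\Delta_k((1+t)f)\ge0$.
If $k=2l+1\ge3$, then $m\ge3$. It follows that $\sigma>0$, since otherwise
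$\Delta_1((1+t)f)=1-m<0$.
Proposition~\ref{prop:expansion}(d) gives $\Gamma_k(f)\ge\nu\sigma$,
with $\nu$ as in Proposition~\ref{prop:circle}.
Lemma~\ref{lem:odd} now yields $\Delta_k((1+t)f)\ge0$.
\end{proof}

\begin{remark}\label{rem:sharp}
The range $0\le c_i\le2$ cannot be enlarged at either end.
For $0<\varepsilon<1$, the polynomials
\[
(1+2t+t^2)(1-\varepsilon t+t^2)
\qquad\text{and}\qquad
\bigl(1+(2+\varepsilon)t+t^2\bigr)(1+t^2)
\]
have the positive coefficient sequences
$(1,2-\varepsilon,2-2\varepsilon,2-\varepsilon,1)$ and
$(1,2+\varepsilon,2,2+\varepsilon,1)$.
Both satisfy $\Delta_1>0$ and $\Delta_2<0$.
The first has its zeros on a slightly longer arc.
The second is stable, and its zeros tend to the arc as $\varepsilon\to0$.
\end{remark}

\section{Proof of Theorem~\ref*{thm:line}}\label{sec:line}

Reversing a polynomial with zeros on a vertical line produces factors
in which the $c_i$ are equal and the $r_i$ vary.
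In this situation the negative terms of~\eqref{eq:expansion}, other than the constant term,
are absorbed degree by degree.

\begin{proposition}\label{prop:line}
Let $q(t)=\prod_{i=1}^m(1+ct+r_it^2)$ with $c\ge0$ and $r_i>0$.
Let $0\le l\le m-1$, and write $e_j=e_j([m])$, $K=e_le_{l+1}$ and $\nu=K/e_1$. Then
\[
\Delta_{2l+1}(q)\ge\nu\Delta_1(q)\ge-K,\qquad
\Gamma_{2l+1}(q)\ge\nu mc,\qquad
\Gamma_{2l+2}(q)\ge cK.
\]
\end{proposition}

\begin{proof}
Let $k=2l+1$. By Proposition~\ref{prop:expansion}, we can write
$\Delta_k(q)=\sum_{n\ge0}T_nc^{2n}$, where $T_0=-K$ and $T_n$ is the sum of the
$\delta_k(I,J)$ with $2|I|+|J|=2n$.

\medskip
\noindent\textbf{Step 1. The terms with $n\ge2$.}
A summand of $T_n$ can be negative only if $J=\emptyset$ and $n$ is even.
For even $n$, write $k-n=2l'+1$.
The summands with $J=\emptyset$ add up to $-\sum_{|I|=n}K_{l'}([m]\setminus I)$.
The summand indexed by $(I',\{i,j\})$, where $|I'|=n-1$, is
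$(r_i+r_j)N_{l'}([m]\setminus(I'\cup\{i,j\}))$.
Assign its $r_j$-part to $I=I'\cup\{i\}$ and its $r_i$-part to $I=I'\cup\{j\}$.
By Lemma~\ref{lem:sum}, these summands add up to
\[
\sum_{|I|=n}\ \sum_{i\in I}\ \sum_{j\notin I}
r_jN_{l'}\bigl([m]\setminus(I\cup\{j\})\bigr)
=n\sum_{|I|=n}K_{l'}([m]\setminus I).
\]
Hence $T_n\ge0$ for all $n\ge2$.

\medskip
\noindent\textbf{Step 2. The term with $n=1$.}
From $q(t)=\sum_je_jt^{2j}(1+ct)^{m-j}$ we read off
\[
T_1=(m-l)^2e_l^2-\binom{m-l}2e_l^2-\binom{m-l+1}2e_{l-1}e_{l+1}
=\binom{m-l+1}2N_l([m]).
\]
Lemma~\ref{lem:newton} gives
\[
N_l([m])\ge\frac{(m+1)e_l^2}{(l+1)(m-l+1)},
\qquad
e_{l+1}\le\frac{(m-l)e_1e_l}{m(l+1)}.
\]
Thus $T_1\ge\binom{m+1}2\nu$.
Since $\Delta_1(q)=\binom{m+1}2c^2-e_1$, we conclude that
$\Delta_k(q)\ge-K+T_1c^2\ge\nu\Delta_1(q)\ge-K$.

\medskip
\noindent\textbf{Step 3. The mixed differences.}
Proposition~\ref{prop:expansion}(d) and Lemma~\ref{lem:sum} give
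$\Gamma_{2l+2}(q)\ge cK$.
The polynomial $N_l$ is symmetric and has nonnegative coefficients,
so the numbers $r_j$ and $N_l([m]\setminus\{j\})$ are oppositely ordered.
By Chebyshev's sum inequality,
\[
K=\sum_jr_jN_l([m]\setminus\{j\})\le\frac{e_1}m\sum_jN_l([m]\setminus\{j\}).
\]
Proposition~\ref{prop:expansion}(d) then gives $\Gamma_{2l+1}(q)\ge\nu mc$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:line}}]
Let $z_j=-\xi+iy_j$ and $m=\lfloor d/2\rfloor$.
The polynomial $g(t)=\prod_j(1-z_jt/\xi)$ has coefficients $a_{d-k}/(a_d\xi^k)$,
so it is log-concave if and only if $f$ is. Moreover,
\[
2\xi^2\Delta_1(g)=\Bigl(\sum_jz_j\Bigr)^2+\sum_jz_j^2=d(d+1)\xi^2-\sum_jy_j^2.
\]
Both conditions in the theorem therefore say that $\Delta_1(g)\ge0$,
which is clearly necessary. Assume that it holds.
We have $g=q$ or $g=(1+t)q$, where $q(t)=\prod_{i=1}^m(1+2t+r_it^2)$ and $r_i\ge1$.
Corollary~\ref{cor:parity} applies to $q$.

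\medskip
\noindent\textbf{Case 1. $d=2m$.}
Corollary~\ref{cor:parity}(a) covers even $k$, and Proposition~\ref{prop:line}
covers odd $k$.

\medskip
\noindent\textbf{Case 2. $d=2m+1$.}
For odd $k\le2m-1$, combine Proposition~\ref{prop:line} with Lemma~\ref{lem:odd}.
For $k=2l+2\le2m$, equation~\eqref{eq:linear}, Corollary~\ref{cor:parity}(a) and
Proposition~\ref{prop:line} give
\[
\Delta_k(g)=\Delta_k(q)+\Gamma_k(q)+\Delta_{k-1}(q)\ge0+2K-K\ge0.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

We begin with three consequences for general classes of polynomials,
and then turn to alternating descents and polytopes.

It is known that $F(1+t)$ is log-concave when the coefficients of $F$ are
nonnegative and nondecreasing; see Chen, Yang and Zhou~\cite{ChenYangZhou2010}.
In the first corollary, the coefficients of $F$ need not even be unimodal.

\begin{corollary}\label{cor:shift}
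Let $F$ be a nonzero polynomial with nonnegative coefficients, all of whose zeros
lie on the unit circle. Then $F(1+t)$ is log-concave.
\end{corollary}

\begin{proof}
We may assume that $F$ has degree $d\ge2$. Since $F(1)>0$, no zero $\omega$ of $F$
equals $1$, and each satisfies $\re\frac1{\omega-1}=-\frac12$.
Thus $t^dF(1+1/t)$ has its zeros on the line $\re z=-1/2$.
By Theorem~\ref{thm:line}, it suffices to show that $2F'(1)^2\ge F(1)F''(1)$.
We have $F'(1)/F(1)=\sum_\omega1/(1-\omega)=d/2$.
Nonnegativity of the coefficients gives $F''(1)\le(d-1)F'(1)$.
Hence $F(1)F''(1)\le\frac{2(d-1)}dF'(1)^2$.
\end{proof}

Corollary~\ref{cor:shift} applies to the Gaussian binomial coefficients, the
$q$-Catalan numbers, and every other cyclotomic generating
function~\cite{BilleySwanson2023} with nonzero constant term.
By the circle theorem of Lee and Yang~\cite{LeeYang1952}, it also shows that the
binomial moments of the number of up spins are log-concave in every finite
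ferromagnetic Ising model with pair interactions and no external field.
No smaller shift works: for $0<x<1$, the polynomial $1+(x+t)^d$ has
$\Delta_1<0$ when $d$ is large.

Theorems~\ref{thm:line} and~\ref{thm:rotation} together give a criterion
in which the zeros are not confined to a curve.
For $n=2$ it is the sector criterion. For large $n$ it admits zeros whose arguments
are within $O(n^{-1/2})$ of $\pm\pi/2$.

\begin{corollary}\label{cor:halfplane}
Let $f$ be stable, with nonreal zeros $z_1,\ldots,z_n$.
If there is $\xi>0$ such that $\re z_j\le-\xi$ for all $j$ and
$\sum_j|z_j|^2\le n(n+2)\xi^2$, then $f$ is log-concave.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:convolution}, we may discard the real zeros and assume $n\ge2$.
Rotate each conjugate pair about the origin until it lies on the line $\re z=-\xi$.
The squares of the new imaginary parts sum to $\sum_j|z_j|^2-n\xi^2\le n(n+1)\xi^2$,
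so the new polynomial is log-concave by Theorem~\ref{thm:line}.
Now rotate the pairs back, using Theorem~\ref{thm:rotation}.
\end{proof}

Odlyzko and Richmond~\cite{OdlyzkoRichmond1985} showed that high powers of a
polynomial with positive coefficients are log-concave.
For zeros on the arc we obtain the exact exponent.
We also obtain the exact form of the block criterion of~\cite{WangZheng2026}.

\begin{corollary}\label{cor:powers}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $f$ be as in Theorem~\ref{thm:circle} and let $n\ge1$.
Then $f^n$ is log-concave if and only if $(n+1)a_1^2\ge2a_0a_2$.
\item Let $0\le x\le2$, $n\ge1$ and $s\ge0$. The product
$\prod_{i=1}^{n+s}(1+c_it+t^2)$ is log-concave for all choices of
$c_1,\ldots,c_n\in[x,2]$ and $c_{n+1},\ldots,c_{n+s}\in[0,2]$
if and only if $s\le\binom{n+1}2x^2-n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $a_0=1$ we have $2\Delta_1(f^n)=n\bigl((n+1)a_1^2-2a_2\bigr)$.
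In (b), the least value of $\Delta_1=p+w-(n+s)$ is $\binom{n+1}2x^2-n-s$.
Apply Theorem~\ref{thm:circle} in both cases.
\end{proof}

For $n=8$ and $x=3/2$, the bound in (b) is $73$.

We now turn to alternating descents.
Let $Q$ be a convex polytope of dimension $d$ with flag $h$-vector
$(h_T)_{T\subseteq[d]}$, and let $\mathcal E$ be the set of even numbers in $[d]$. Put
\[
h_Q(t)=\sum_Th_Tt^{|T|},\qquad
\hhat_Q(t)=\sum_Th_Tt^{|T\triangle\mathcal E|},
\]
where $\triangle$ denotes symmetric difference.
The first of these is the $h$-polynomial of the barycentric subdivision of the
boundary of $Q$.
For the $(n-1)$-simplex, $h_T$ counts the permutations of $[n]$ with descent set $T$.
Thus $h_Q$ is the Eulerian polynomial $A_n$, and $\hhat_Q$ is the alternating
Eulerian polynomial $\Ahat_n$.
For the $n$-cube, $h_T$ counts signed permutations by descent set.
Then $h_Q$ is the type $B$ Eulerian polynomial $B_n$, and $\hhat_Q$ is the type $B$
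alternating Eulerian polynomial $\Bhat_n$ of Ma, Fang, Mansour and
Yeh~\cite{MaFangMansourYeh2022}, who proved it unimodal for $n\ge3$.

The factorization in the next lemma was found for the simplex
in~\cite{WangZheng2026}.
Our proof uses Chebikin's description~\cite{Chebikin2008} of alternating descents
through the $\mathbf{cd}$-index.

\begin{lemma}\label{lem:polytope}
Let $d\ge2$, and suppose that $h_Q$ has only real zeros $-e^{v_1},\ldots,-e^{v_d}$.
Then $\hhat_Q(t)=\sum_ka_kt^k$ satisfies the hypotheses of Theorem~\ref{thm:circle}, and
\[
\rho(Q):=\frac{a_1}{a_0}=\sum_{j=1}^d\sech v_j.
\]
If $\rho(Q)^2\ge d^2/(d+2)$, then $\hhat_Q$ is log-concave.
\end{lemma}

\begin{proof}
By the theorem of Bayer and Klapper~\cite{BayerKlapper1991}, the noncommutative
generating function of $(h_T)$ in $\mathbf a,\mathbf b$ is a polynomial $\Psi$ in
$\mathbf c=\mathbf a+\mathbf b$ and $\mathbf d=\mathbf{ab}+\mathbf{ba}$.
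Substituting $(\mathbf a,\mathbf b)=(1,t)$ in every position gives $h_Q=\Psi(1+t,2t)$.
Substituting $(1,t)$ in odd positions and $(t,1)$ in even positions gives
$\hhat_Q=\Psi(1+t,1+t^2)$.

Write $d=2m+\epsilon$ with $\epsilon\in\{0,1\}$.
Since $h_Q$ is palindromic with constant term $1$, we can number its zeros so that
$h_Q=(1+t)^\epsilon\prod_{j=1}^m(1+2t\cosh v_j+t^2)$.
The polynomials $(1+t)^{d-2j}(2t)^j$ are linearly independent.
Hence, in commuting variables,
$\Psi=\mathbf c^\epsilon\prod_{j=1}^m\bigl(\mathbf c^2+(\cosh v_j-1)\mathbf d\bigr)$, and
\[
\hhat_Q(t)=(1+t)^\epsilon\prod_{j=1}^m\cosh v_j\,\bigl(1+2t\sech v_j+t^2\bigr).
\]
This proves the first assertion.
If $-e^{i\theta_1},\ldots,-e^{i\theta_d}$ are the zeros of $\hhat_Q$, then
$\rho(Q)=\sum_j\cos\theta_j$ and
\[
\frac{2\Delta_1(\hhat_Q)}{a_0^2}=\rho(Q)^2+2\sum_j\cos^2\theta_j-d
\ge\frac{d+2}d\,\rho(Q)^2-d.
\]
The last assertion now follows from Theorem~\ref{thm:circle}.
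\end{proof}

The first statement of the next corollary is the theorem of Wang and
Zheng~\cite{WangZheng2026}; the same argument yields both types.

\begin{corollary}\label{cor:alternating}
The polynomial $\Ahat_n(t)$ is log-concave for all $n\ge1$.
The polynomial $\Bhat_n(t)$ is log-concave if and only if $n\notin\{2,4\}$.
\end{corollary}

\begin{proof}
Polynomials of degree at most one need no proof.
The polynomials $A_n$ and $B_n$ have only real zeros (see~\cite{Brenti1994}),
so Lemma~\ref{lem:polytope} applies.
The coefficients $a_{n,k}$ of $\Ahat_n$ and $b_{n,k}$ of $\Bhat_n$
satisfy~\cite{LinMaWangWang2022,MaFangMansourYeh2022}
\begin{align*}
2a_{n+1,k}&=(k+1)(a_{n,k+1}+a_{n,k-1})+(n-k+1)(a_{n,k}+a_{n,k-2}),\\
b_{n+1,k}&=(k+1)b_{n,k+1}+kb_{n,k-1}+(n-k+1)b_{n,k}+(n-k+2)b_{n,k-2}.
\end{align*}
Their constant terms are the Euler numbers $E_n$ and the Springer numbers $S_n$,
with exponential generating functions $\sec z+\tan z$ and $1/(\cos z-\sin z)$.
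Taking $k=0$ in the recurrences gives
\[
\frac{a_{n,1}}{a_{n,0}}=\frac{2E_{n+1}}{E_n}-(n+1),\qquad
\frac{b_{n,1}}{b_{n,0}}=\frac{S_{n+1}}{S_n}-(n+1).
\]
The partial fraction expansions of the two generating functions give, for $n\ge1$,
\[
\frac{E_n}{n!}=2\Bigl(\frac2\pi\Bigr)^{n+1}\sum_{j\in\mathbb Z}\frac1{(4j+1)^{n+1}},
\qquad
\frac{S_n}{n!}=\frac1{\sqrt2}\Bigl(\frac4\pi\Bigr)^{n+1}
\sum_{j\in\mathbb Z}\frac{(-1)^j}{(4j+1)^{n+1}}.
\]
For $n\ge9$, both sums differ from $1$ by less than $10^{-4}$.
Since $4/\pi>1.273$, we obtain
\begin{equation}\label{eq:ratio}
\min\left\{\frac{a_{n,1}}{a_{n,0}},\frac{b_{n,1}}{b_{n,0}}\right\}>0.27(n+1)
\qquad(n\ge9).
\end{equation}
We have $0.27^2(n+1)^2\ge n^2/(n+2)$ for $n=10,11$ by inspection, and for $n\ge12$
because $14\cdot0.27^2>1$.
Both polynomials have degree at most $n$, so Lemma~\ref{lem:polytope} settles $n\ge10$.

For $n\le9$, Theorem~\ref{thm:circle} requires only the first three coefficients.
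The recurrences give the following values.
\[
\begin{array}{c|rrr|rrr}
n&a_{n,0}&a_{n,1}&a_{n,2}&b_{n,0}&b_{n,1}&b_{n,2}\\\hline
2&1&1&0&3&2&3\\
3&2&2&2&11&13&13\\
4&5&7&7&57&76&118\\
5&16&26&36&361&597&962\\
6&61&117&182&2763&5270&9733\\
7&272&594&1056&24611&53849&107427\\
8&1385&3407&6669&250737&616408&1334556\\
9&7936&21682&46348&2873041&7851113&18206900
\end{array}
\]
The inequality $\Delta_1\ge0$ fails exactly for $\Bhat_2$ and $\Bhat_4$.
\end{proof}

Finally, interlacing carries the estimate~\eqref{eq:ratio} from the simplex and the
cube to all polytopes whose facets are simplices or cubes.

\begin{corollary}\label{cor:polytopes}
If $Q$ is a simplicial or cubical polytope of dimension $d\ge20$,
then $\hhat_Q(t)$ is log-concave.
\end{corollary}

\begin{proof}
If $Q$ is simplicial, then $h_Q$ has only real zeros, by Brenti and
Welker~\cite{BrentiWelker2008}, and it is interlaced by $A_d$;
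see~\cite[Section~1]{Athanasiadis2021}.
If $Q$ is cubical, then $h_Q$ has only real zeros and is interlaced by $B_{d-1}$,
by Athanasiadis~\cite{Athanasiadis2021}.
Write the zeros of $h_Q$ as $-e^{v_j}$ and those of the interlacing polynomial as
$-e^{u_j}$, with
\[
v_1\le u_1\le v_2\le\cdots\le u_{d-1}\le v_d.
\]
The $v_j$ are symmetric about $0$, so $v_i\le0\le v_{i+1}$ for some $i$.
Then $\sech u_j\le\sech v_{j+1}$ for $j<i$, and $\sech u_j\le\sech v_j$ for $j>i$,
while $\sech u_i\le1$.
By Lemma~\ref{lem:polytope} and~\eqref{eq:ratio},
\[
\rho(Q)=\sum_j\sech v_j\ge\sum_j\sech u_j-1>0.27d-1.
\]
For $d=20$ we have $(0.27d-1)^2=19.36>d^2/(d+2)$, and for $d\ge21$ we have
$(0.27d-1)^2>d$. Lemma~\ref{lem:polytope} completes the proof.
\end{proof}

The $4$-cube shows that Corollary~\ref{cor:polytopes} needs some lower bound on $d$.
We do not claim that $20$ is the least one.

\begin{thebibliography}{99}

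\bibitem{Athanasiadis2021}
C.A. Athanasiadis, Face numbers of barycentric subdivisions of cubical complexes,
Israel J. Math. 246 (2021) 423--439.

\bibitem{BayerKlapper1991}
M.M. Bayer, A. Klapper, A new index for polytopes,
Discrete Comput. Geom. 6 (1991) 33--47.

\bibitem{BilleySwanson2023}
S.C. Billey, J.P. Swanson, Cyclotomic generating functions, arXiv:2305.07620.

\bibitem{Branden2011}
P. Br\"and\'en, Iterated sequences and the geometry of zeros,
J. Reine Angew. Math. 658 (2011) 115--131.

\bibitem{Brenti1989}
F. Brenti, Unimodal, log-concave and P\'olya frequency sequences in combinatorics,
Mem. Amer. Math. Soc. 81 (1989), no.~413.

\bibitem{Brenti1994}
F. Brenti, $q$-Eulerian polynomials arising from Coxeter groups,
European J. Combin. 15 (1994) 417--441.

\bibitem{BrentiWelker2008}
F. Brenti, V. Welker, $f$-vectors of barycentric subdivisions,
Math. Z. 259 (2008) 849--865.

\bibitem{Chebikin2008}
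D. Chebikin, Variations on descents and inversions in permutations,
Electron. J. Combin. 15 (2008) R132.

\bibitem{ChenYangZhou2010}
W.Y.C. Chen, A.L.B. Yang, E.L.F. Zhou, Ratio monotonicity of polynomials derived
from nondecreasing sequences, Electron. J. Combin. 17 (2010) N37.

\bibitem{EllardSmigoc2020}
R. Ellard, H. \v Smigoc, Families of Newton-like inequalities for sets of
self-conjugate complex numbers, Linear Algebra Appl. 597 (2020) 46--68.

\bibitem{Handelman2011}
D. Handelman, Log concavity of $(1+x)^m(1+x^k)$, arXiv:1102.2961.

\bibitem{Hansen1988}
B.G. Hansen, On log-concave and log-convex infinitely divisible sequences and
densities, Ann. Probab. 16 (1988) 1832--1839.

\bibitem{HLP}
G.H. Hardy, J.E. Littlewood, G. P\'olya, Inequalities, 2nd ed.,
Cambridge University Press, 1952.

\bibitem{LeeYang1952}
T.D. Lee, C.N. Yang, Statistical theory of equations of state and phase
transitions. II. Lattice gas and Ising model, Phys. Rev. 87 (1952) 410--419.

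\bibitem{LinMaWangWang2022}
Z. Lin, S.-M. Ma, D.G.L. Wang, L. Wang, Positivity and divisibility of enumerators
of alternating descents, Ramanujan J. 58 (2022) 203--228.

\bibitem{MaFangMansourYeh2022}
S.-M. Ma, Q. Fang, T. Mansour, Y.-N. Yeh, Alternating Eulerian polynomials and
left peak polynomials, Discrete Math. 345 (2022) 112714.

\bibitem{MaYeh2016}
S.-M. Ma, Y.-N. Yeh, Enumeration of permutations by number of alternating descents,
Discrete Math. 339 (2016) 1362--1367.

\bibitem{Monov2005}
V.V. Monov, Newton's inequalities for families of complex numbers,
J. Inequal. Pure Appl. Math. 6 (2005), Article 78.

\bibitem{OdlyzkoRichmond1985}
A.M. Odlyzko, L.B. Richmond, On the unimodality of high convolutions of discrete
distributions, Ann. Probab. 13 (1985) 299--306.

\bibitem{Stanley1989}
R.P. Stanley, Log-concave and unimodal sequences in algebra, combinatorics, and
geometry, Ann. New York Acad. Sci. 576 (1989) 500--535.

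\bibitem{WangZheng2026}
L. Wang, S. Zheng, Log-concavity for alternating Eulerian polynomials,
arXiv:2611.23292.

\end{thebibliography}
\end{document}
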